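\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\chio}{\chi_{\mathrm o}}
\newcommand{\chip}{\chi_{\mathrm{pcf}}}
\DeclareMathOperator{\rk}{rk}

\title{Odd Coloring Minor-$k$-Colorable Graphs\\ with $k+O(\log k)$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, in every proper minor-closed class, odd coloring needs asymptotically no more colors than ordinary coloring.
An \emph{odd coloring} is a proper coloring in which every non-isolated vertex sees some color an odd number of times in its neighborhood. It is the parity version of \emph{proper conflict-free coloring}, where some color must be seen exactly once.
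If all minors of a graph are $k$-colorable, we find an odd coloring with $k+O(\log k)$ colors.
The previous best bound was $2k-1$, and $k+1$ colors are sometimes necessary.
If the graph moreover has no $K_{a,b}$-minor, we find a proper conflict-free coloring with $k+a+O(\log^2 b)$ colors.
The main proof combines a packing of bases in a binary matroid with the Local Lemma, and it uses just one ordinary coloring of one minor.
\end{abstract}

\section{Introduction}

Conflict-free coloring originates in the work of Even, Lotker, Ron and Smorodinsky~\cite{Even} on assigning frequencies to transmitters.
In its open-neighborhood version for graphs, each non-isolated vertex must see some color exactly once among its neighbors.
If the coloring also has to be proper, the least number of colors is the \emph{proper conflict-free chromatic number} $\chip(G)$ of Fabrici et al.~\cite{Fabrici}.
Replacing ``exactly once'' with ``an odd number of times'' gives the \emph{odd chromatic number} $\chio(G)$ of Petru\v sevski and \v Skrekovski~\cite{PS}.
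Thus $\chi(G)\le\chio(G)\le\chip(G)$.

A basic question is how many colors such a neighborhood condition costs beyond the chromatic number.
For a single graph the cost is unbounded, since the $1$-subdivision of $K_n$ is bipartite and needs $n$ colors.
It is therefore natural to compare with the chromatic numbers of all minors.
Following Huang, Guo and Yuan~\cite{Huang}, we call a graph \emph{minor-$k$-colorable} if each of its minors has a proper $k$-coloring.

\medskip
For colorings that need not be proper, the answer is known almost exactly.
Minor-$k$-colorable graphs have conflict-free colorings with $k+1$ colors~\cite{Huang}.
Hlin\v en\'y and M\'alik~\cite{HM} removed the extra color for planar graphs, and asked how far their approach, based on coloring a contracted graph, reaches outside of the plane.

For proper colorings, the known general bounds lose a factor of two.
If all minors of $G$ are $d$-degenerate, then $\chio(G)\le 2d+1$ by Cranston, Lafferty and Song~\cite{CLS}, and even $\chip(G)\le2d+1$ by Liu~\cite{Liu}.
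Recently, Jim\'enez, Lintzmayer and Sambinelli~\cite{JLS}, building on Abel et al.~\cite{Abel}, proved that $\chip(G)\le7$ for planar~$G$.
Their argument gives $\chio(G)\le2k-1$ and $\chip(G)\le 2k$ for all minor-$k$-colorable graphs.
The values conjectured for planar graphs are $5$ for odd colorings~\cite{PS} and $6$ for proper conflict-free colorings~\cite{Fabrici}, which suggests that the true cost is a small additive term.

Additive bounds for odd colorings have been obtained under other restrictions.
Dai, Ouyang and Pirot~\cite{DOP} proved $\chio(G)\le\Delta+O(\log\Delta)$ for graphs of maximum degree $\Delta$, and $\chio(G)\le\chi(G)+O(\log\Delta)$ if the minimum degree is $\Omega(\Delta)$.
Kashima and Ozeki~\cite{KO} proved the bound $k+O(\log k)$ for $k$-trees.
Graphs in a minor-closed class, however, may have vertices of very different and arbitrarily large degrees, and need not have any clique structure.

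\paragraph*{New contribution.}
We remove the factor of two for odd colorings in full generality.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge2$, every minor-$k$-colorable graph has an odd coloring with at most $k+C\log k$ colors.
\end{theorem}

So, if $\chi(\mathcal C)\ge 2$ and $\chio(\mathcal C)$ denote the maxima over a proper minor-closed class $\mathcal C$, then
\[
\chi(\mathcal C)\;\le\;\chio(\mathcal C)\;\le\;\chi(\mathcal C)+C\log\chi(\mathcal C).
\]
In particular, every bound on the chromatic number of $K_t$-minor-free graphs carries over to odd colorings with an additive loss of $O(\log t)$. No case of Hadwiger's conjecture is assumed.
Some loss is unavoidable, since there are $(k-1)$-trees without an odd $k$-coloring~\cite{KO}.

For proper conflict-free colorings, we obtain an additive bound when an unbalanced complete bipartite graph is excluded.

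\begin{theorem}\label{thm:pcf}
There is an absolute constant $C$ such that, for all $a\ge1$ and $b\ge2$, every minor-$k$-colorable graph $G$ with no $K_{a,b}$-minor satisfies $\chip(G)\le k+a+C\log^2b$.
\end{theorem}

The class of all $K_{a,b}$-minor-free graphs contains $K_{a+b-1}$, so Theorem~\ref{thm:pcf} is asymptotically tight for this class when $a=o(b)$.
Both theorems improve the earlier bounds only for large~$k$, and they do not settle the two planar conjectures.

As in~\cite{Abel,JLS}, we color some vertices with extra colors, contract them into their neighbors, and properly color the resulting minor.
Those papers spend one extra color for each unit of the Hadwiger number.
Our main step, Theorem~\ref{thm:selector}, shows that $O(\log d)$ extra colors suffice in any $d$-degenerate graph.
The difficulty lies in the vertices of large degree, which cause unbounded dependencies in a random coloring.
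We treat them by linear algebra: $r$ disjoint bases of one subspace allow $r$ colors to simulate $2^r$ choices in a greedy procedure.

\paragraph*{Paper organization.}
Section~\ref{sec:prelim} collects the tools and explains the contraction step.
Section~\ref{sec:heavy} splits the vertices into heavy and light ones and prepares a sparse set of neighbors for the heavy ones.
Sections~\ref{sec:algebra} and~\ref{sec:light} resolve the heavy and the light vertices, respectively.
Both theorems are proved in Section~\ref{sec:complete}, and Section~\ref{sec:algo} makes the proof of Theorem~\ref{thm:main} algorithmic.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, and logarithms are binary.
We write $N(v)$ for the open neighborhood of $v$, and put $N(X)=\bigcup_{v\in X}N(v)$ and $N[X]=X\cup N(X)$.
A graph is \emph{$d$-degenerate} if it has a \emph{$d$-ordering}, that is, a linear order of its vertices in which every vertex has at most $d$ earlier neighbors.

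\paragraph*{Colorings.}
A \emph{partial coloring} of $G$ is a proper coloring of an induced subgraph of~$G$.
A color is \emph{odd} for a vertex $v$ if it occurs an odd number of times in $N(v)$, and it is \emph{unique} for $v$ if it occurs there exactly once.

\begin{definition}[Selector]
In a partial coloring of $G$, a vertex is \emph{anchored} if it is colored and has an uncolored neighbor.
Let $Q\subseteq V(G)$.
The partial coloring is an \emph{odd selector} for $Q$ if every vertex of $Q$ is anchored or has an odd color.
It is a \emph{conflict-free selector} for $Q$ if every vertex of $Q$ is anchored or has a unique color.
\end{definition}

The name is taken from~\cite{JLS}, where the colored vertices are required to form an independent set. Our proofs need the more permissive version above.

\paragraph*{Classical tools.}
Besides Hall's theorem, we use the following three results.

\begin{theorem}[Kostochka~\cite{Kostochka}, Thomason~\cite{Thomason}]\label{thm:KT}
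Every graph with no $K_t$-minor is $O(t\sqrt{\log t})$-degenerate.
\end{theorem}

\begin{theorem}[Matroid partition, Edmonds~\cite{Edmonds}]\label{thm:partition}
Let $X$ be a finite family of vectors such that $|X'|\le r\cdot\rk(X')$ for every subfamily~$X'$.
Then $X$ can be partitioned into $r$ linearly independent subfamilies.
\end{theorem}

\begin{theorem}[Local Lemma, see~\cite{AS}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each determined by a subset of a collection of independent random variables.
Assume that each event shares a variable with at most $D$ events, itself included.
If $\mathrm e\,pD\le1$, then with positive probability none of the events occurs.
\end{theorem}

\paragraph*{A selector implies a coloring via contraction.}
The next argument goes back to~\cite{Abel}, and it is stated for independent selectors in~\cite{JLS}.

\begin{observation}\label{obs:lift}
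Let $G$ be minor-$k$-colorable and $Q\subseteq V(G)$.
If $G$ has an odd (respectively, conflict-free) selector for $Q$ with $p$ colors, then $G$ has a proper $(k+p)$-coloring in which every vertex of $Q$ has an odd (respectively, unique) color.
\end{observation}

\begin{proof}
Contract each anchored vertex $v$ into an uncolored neighbor $f(v)$, and delete the other colored vertices.
This gives a minor $H$ of $G$ whose vertices are the uncolored vertices of $G$, and which contains all edges of $G$ between them.
Color $H$ properly with $k$ new colors.
Together with the selector, this is a proper coloring of $G$ in which the multiplicities of the selector colors are unchanged.
If $v$ is anchored, then $f(v)$ is adjacent in $H$ to every other previously uncolored neighbor of~$v$. Hence the color of $f(v)$ is unique for~$v$.
\end{proof}

\section{Heavy vertices and the set $J$}\label{sec:heavy}

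Throughout this section, $G$ is a graph with a fixed $d$-ordering, where $d\ge2$. We put
\[
s:=66d^4,\qquad M:=4d^3s=264d^7 .
\]

\begin{definition}[Heavy and light vertices]
Go through the vertices from the last one to the first one.
A vertex is \emph{heavy} if at least $M$ of its later neighbors are light, and it is \emph{light} otherwise.
\end{definition}

The light vertices induce a subgraph of maximum degree less than $M+d\le265d^7$.
The heavy vertices will obtain their odd colors from a set $J$ of light vertices.
We find $J$ as a random transversal, in the way introduced by Alon~\cite{Alon} for independent transversals.

\begin{lemma}\label{lem:J}
There is a set $J$ of light vertices such that
\begin{enumerate}
\item[a)] every heavy vertex has at least $4d^2$ later neighbors in $J$, and every vertex of $J$ has a heavy neighbor;
\item[b)] $G[J]$ is a forest;
\item[c)] every light vertex of degree at least $3$ has a neighbor outside of~$J$.
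\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex is a later neighbor of at most $d$ vertices.
Hence the vertices of any set $W'$ of heavy vertices together have at least $M|W'|/d=4d^2s|W'|$ later light neighbors.
By Hall's theorem, we can assign pairwise disjoint sets $P_w$ to the heavy vertices $w$, where $P_w$ consists of $4d^2s$ later light neighbors of~$w$.
Split each $P_w$ into $4d^2$ \emph{blocks} of size~$s$.
Form $J$ by choosing one vertex from each block, uniformly and independently.
Then a) holds.

We call the following sets of three light vertices \emph{bad}:
\begin{enumerate}
\item[(I)] a light vertex together with any two of its earlier light neighbors;
\item[(II)] for each light vertex of degree at least $3$ with no heavy neighbor, one fixed triple of its neighbors.
\end{enumerate}
Assume that $J$ contains no bad triple.
By (I), every vertex of $J$ has at most one earlier neighbor in $J$, which gives~b).
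Condition c) follows from (II), since no heavy vertex is in~$J$.

It remains to avoid the bad triples.
A light vertex lies in at most $\binom d2+M(d-1)$ triples of type (I) and in at most $M+d$ triples of type (II), and so in at most $2Md$ bad triples.
A triple can be contained in $J$ only if its vertices lie in three distinct blocks, and then this happens with probability $s^{-3}$.
These three blocks meet at most $6Mds$ bad triples. Since
\[
\mathrm e\cdot s^{-3}\cdot 6Mds=\frac{24\,\mathrm e\,d^4}{s}=\frac{24\,\mathrm e}{66}<1,
\]
Theorem~\ref{thm:LLL} provides the desired choice of~$J$.
\end{proof}

\section{Resolving the heavy vertices}\label{sec:algebra}

Record the parities of $r$ colors in a neighborhood as a vector in $\F_2^r$. We want this vector to be nonzero.
Coloring a vertex $y$ adds a unit vector to the vectors of all its neighbors.
Each neighbor may forbid one of the $r$ unit vectors, so a direct greedy procedure needs more colors than $y$ has neighbors.
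If $y$ could add an \emph{arbitrary} vector, logarithmically many colors would be enough. This is the standard greedy argument for the critical problem of binary matroids, cf.~\cite{Oxley}.
We show that arbitrary vectors can be simulated while still giving each vertex only one color.

\begin{lemma}\label{lem:algebra}
Let $G$ be a graph with a $d$-ordering, $d\ge2$, and let $r=\lfloor\log d\rfloor+1$.
Let $W,J\subseteq V(G)$ be disjoint sets such that every vertex of $W$ has at least $2d^2$ later neighbors in~$J$.
Then there are pairwise disjoint sets $S_1,\dots,S_r\subseteq J$ such that every vertex of $W$ has an odd number of neighbors in some~$S_i$.
\end{lemma}

\begin{proof}
Note that $r\le d<2^r$. We use induction on $|W|$, the case $W=\varnothing$ being trivial.
For $y\in J$, let $\mathbf a_y\in\F_2^W$ be the indicator vector of $N(y)\cap W$.
For $X\subseteq J$, let $\rk(X)$ be the rank of the family $(\mathbf a_y)_{y\in X}$.

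\medskip\noindent
\emph{Step 1: finding $r$ disjoint bases.}
At least $2d^2|W|/d=2d|W|$ vertices of $J$ have an earlier neighbor in $W$, while at most $d|W|$ vertices have a later neighbor in~$W$.
Let $J'$ consist of the vertices of $J$ which have an earlier neighbor in $W$ but no later one.
Then each vertex of $J'$ has between $1$ and $d$ neighbors in $W$, and
\[
|J'|\ge d|W|\ge r|W|\ge r\cdot\rk(J').
\]
Choose an inclusion-minimal nonempty set $X\subseteq J'$ with $|X|\ge r\cdot\rk(X)$.
We have $\rk(X)\ge1$.
If $|X|>r\cdot\rk(X)$, then deleting any element of $X$ would leave a nonempty set with the same property.
So $|X|=r\cdot\rk(X)$, and by minimality $|X'|\le r\cdot\rk(X')$ for all $X'\subseteq X$.
By Theorem~\ref{thm:partition}, $X$ has a partition into sets $X_1,\dots,X_r$, each indexing linearly independent vectors.
Their sizes are at most $\rk(X)$ and sum to $r\cdot\rk(X)$.
Hence each family $(\mathbf a_y)_{y\in X_i}$ is a basis of the space $L$ spanned by $(\mathbf a_y)_{y\in X}$.

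\medskip\noindent
\emph{Step 2: a greedy choice of vectors.}
The set $W_0=N(X)\cap W$ is nonempty, and the vertices of $W\setminus W_0$ have no neighbors in~$X$.
So the induction hypothesis applies to $W\setminus W_0$ and $J\setminus X$, and gives sets $S'_1,\dots,S'_r\subseteq J\setminus X$.
For $w\in W$, let $\mathbf b(w)\in\F_2^r$ initially have the coordinates $|N(w)\cap S'_i|\bmod2$.
This vector is nonzero for $w\notin W_0$.

Go through the vertices $y\in X$ in any order.
Since $y$ has at most $d<2^r$ neighbors in $W$, we can choose $\mathbf z_y\in\F_2^r$ which differs from the current value of $\mathbf b(w)$ for all $w\in N(y)\cap W$.
Add $\mathbf z_y$ to all these vectors $\mathbf b(w)$.
Every updated vector is nonzero, and each $w\in W_0$ is updated at least once.
Thus, at the end, $\mathbf b(w)\ne\mathbf0$ for all $w\in W$.

\medskip\noindent
\emph{Step 3: the simulation.}
For each $i$, the total change of the $i$-th coordinates in Step~2 is the vector $\sum_{y\in X}(\mathbf z_y)_i\,\mathbf a_y\in L$.
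As $X_i$ indexes a basis of $L$, this vector equals $\sum_{y\in T_i}\mathbf a_y$ for some $T_i\subseteq X_i$.
Put $S_i:=S'_i\cup T_i$.
These sets are pairwise disjoint, and $|N(w)\cap S_i|\bmod2$ is the $i$-th coordinate of the final nonzero vector $\mathbf b(w)$.
\end{proof}

\section{Resolving the light vertices}\label{sec:light}

The light vertices induce a subgraph of bounded degree.
A known strategy for such graphs is to peel off several maximal independent sets and color them randomly~\cite{PT,BKM}. Every remaining vertex then has several independent chances of getting an odd or unique color.
We additionally need the peeled vertices to be anchored.
So, whenever a vertex is in danger of losing its last uncolored neighbor, we keep this neighbor uncolored for good and make the endangered vertex its witness.

In the next two lemmas, $J$ is the set of already colored vertices, $W$ is a set that we do not color, and $Y$ is the set to be processed.

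\begin{lemma}\label{lem:peel}
Let $V(G)$ be the disjoint union of sets $W,J,Y$, and let $Q\subseteq Y$ be such that every vertex of $Q$ has a neighbor outside of~$J$.
For every $m\ge1$, the set $Y$ is a disjoint union of sets $R$ and $U$ and independent sets $I_0,\dots,I_m$, such that the following hold for $I=I_0\cup\dots\cup I_m$ and some $Z$ with $I_0\subseteq Z\subseteq I$.
\begin{enumerate}
\item[a)] Every vertex of $Q\cap I$ has a neighbor outside of $J\cup I$.
\item[b)] Every vertex of $R$ has exactly one neighbor in $Z$.
\item[c)] Every vertex of $U$ has a neighbor in each of $I_1,\dots,I_m$, and no neighbor in~$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=Y$ and with $R,Z,I_0,\dots,I_m$ empty.
At any moment, call the vertices of $J\cup I$ \emph{taken}, those of $W\cup R$ \emph{reserved}, and those of $U$ \emph{free}.
A vertex of $Q$ is \emph{critical} if it is not reserved, has no reserved neighbor, and has exactly one free neighbor.
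As long as possible, apply the first applicable rule from this list.
\begin{enumerate}
\item If a taken vertex $x$ is critical, move its free neighbor from $U$ to $R$, and add $x$ to~$Z$.
\item If a free vertex $x$ is critical, move its free neighbor from $U$ to $R$, move $x$ from $U$ to $I_0$, and add $x$ to~$Z$.
\item If a free vertex has no neighbor in $I_j$ for some $1\le j\le m$, move it from $U$ to~$I_j$.
\end{enumerate}
Each step shrinks $U$, so the process ends.

We claim that, at all times, every non-reserved vertex of $Q$ has a neighbor which is not taken. This will prove~a).
The claim holds initially, and Rule~1 takes no vertex.
If Rule~3 is applied, then no vertex is critical.
So every non-reserved vertex of $Q$ has a reserved neighbor or two free neighbors, and taking one vertex preserves the claim.
If Rule~2 is applied, only the neighbors of $x$ need to be checked.
One of them becomes reserved.
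All the others are taken, and they are not critical because Rule~1 does not apply.
Hence each of them that belongs to $Q$ has a reserved neighbor or a free neighbor other than $x$, and this neighbor is not taken in this step.

From the moment a vertex has been added to $Z$, it has no free neighbor.
In particular, $I_0$ is independent.
The sets $I_1,\dots,I_m$ are independent by Rule~3, and c) holds since Rule~3 is not applicable at the end.

For b), let $y\in R$, and let $x$ be the neighbor of $y$ added to $Z$ in the step in which $y$ became reserved.
A vertex added to $Z$ in an earlier step is not adjacent to $y$, because $y$ was still free after that step.
A vertex added to $Z$ in a later step is not adjacent to $y$ either, because a critical vertex has no reserved neighbor.
So $N(y)\cap Z=\{x\}$.
\end{proof}

\begin{lemma}\label{lem:light}
Let $G,W,J,Y,Q$ be as in Lemma~\ref{lem:peel}, and let $G[Y]$ have maximum degree at most $\Delta$, where $\Delta\ge2$.
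Then there are a set $I\subseteq Y$ and a proper coloring of $G[I]$ with at most $6\log\Delta+10$ colors such that
\begin{enumerate}
\item[a)] every vertex of $Q\cap I$ has a neighbor outside of $J\cup I$, and
\item[b)] every vertex of $Y\setminus I$ has an odd color.
\end{enumerate}
With $O(\log^2\Delta)$ colors, the same holds with a unique color in~b).
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:peel} with $m=\lceil2\log\Delta\rceil+2$. This gives~a).
For $0\le j\le m$, give the vertices of $I_j\cap Z$ the color $(j,0)$.
Then every vertex of $R$ has a unique color.
For $1\le j\le m$, give each vertex of $I_j\setminus Z$ one of the colors $(j,1)$ and $(j,2)$, uniformly and independently.
The coloring is proper and uses at most $3m+1\le6\log\Delta+10$ colors.

Let $v\in U$. For each $j\ge1$, the vertex $v$ has a neighbor in $I_j\setminus Z$, so the color $(j,1)$ is odd for $v$ with probability~$1/2$.
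These events are independent for distinct $j$, and thus $v$ has no odd color with probability at most $2^{-m}\le1/(4\Delta^2)$.
This failure is determined by the colors on $N(v)\cap Y$, so it shares a variable with at most $\Delta^2$ failure events, itself included.
Theorem~\ref{thm:LLL} now gives~b).

For unique colors, apply Lemma~\ref{lem:peel} with $4m$ in place of $m$, color $Z$ as before, and put $\ell=\lfloor\log\Delta\rfloor+1$.
Each vertex of $I_j\setminus Z$ independently receives the color $(j,i)$ with probability $2^{-i}$ for $1\le i\le\ell$, and the color $(j,\ell+1)$ with the remaining probability.
Assume that $v\in U$ has $n$ neighbors in $I_j$, so $1\le n\le\Delta$.
Choose $i\le\ell$ with $2^{i-1}\le n<2^i$.
The color $(j,i)$ is unique for $v$ with probability
\[
n2^{-i}\,(1-2^{-i})^{n-1}\ge\frac1{2\mathrm e}>\frac16 .
\]
Hence $v$ has no unique color with probability at most $(5/6)^{4m}<2^{-m}$, and Theorem~\ref{thm:LLL} applies as before.
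We have used at most $4m(\ell+2)+1=O(\log^2\Delta)$ colors.
\end{proof}

\section{Completing the main proofs}\label{sec:complete}

The last three sections combine into the following statement, which does not refer to minors.

\begin{theorem}[Logarithmic selector]\label{thm:selector}
For $d\ge2$, every $d$-degenerate graph has an odd selector with at most $44\log d+63$ colors for the set of its vertices of degree at least~$3$.
\end{theorem}

\begin{proof}
Fix a $d$-ordering of the graph $G$. Let $W$ be the set of heavy vertices, which will stay uncolored, and let $J$ be given by Lemma~\ref{lem:J}.
Split the forest $G[J]$ into independent sets $J_1$ and $J_2$.
By Lemma~\ref{lem:J}\,a), we can split $W$ into sets $W_1$ and $W_2$ such that every vertex of $W_h$ has at least $2d^2$ later neighbors in~$J_h$.

For $h=1,2$, apply Lemma~\ref{lem:algebra} to $W_h$ and $J_h$.
Give each of the $r$ resulting sets its own color, and give the rest of $J_h$ one more color, using different colors for the two values of~$h$.
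This colors $J$ properly with at most $2r+2\le2\log d+4$ colors.
Every vertex of $W$ has an odd color, and every vertex of $J$ is anchored by its heavy neighbor.

Let $Y=V(G)\setminus(W\cup J)$, and let $Q$ consist of the vertices of $Y$ of degree at least $3$ in~$G$.
By Lemma~\ref{lem:J}\,c), we can apply Lemma~\ref{lem:light} with $\Delta=265d^7$.
It colors a set $I\subseteq Y$ with at most $42\log d+59$ new colors, so that every vertex of $Q$ is anchored or has an odd color.
The two colorings together form the required selector.
\end{proof}

\begin{theorem}[Explicit form of Theorem~\ref{thm:main}]\label{thm:explicit}
If every minor of $G$ is $k$-colorable and $d$-degenerate, where $d\ge2$, then $\chio(G)\le k+44\log d+63$.
\end{theorem}

\begin{proof}
Let $q=k+\lfloor44\log d\rfloor+63$.
We first dispose of the vertices of degree $2$ by the usual reduction, cf.~\cite{CLS}.
Let $T$ be an inclusion-maximal independent set of vertices of degree~$2$.
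Form a graph $G'$ from $G-T$ by making the two neighbors of each $x\in T$ adjacent.
Then $G'$ is a minor of~$G$.

Let $Q$ be the set of vertices outside of $N[T]$ whose degree in $G$ is positive and even.
A vertex of $Q$ has the same neighborhood in $G$ and in $G'$, and its degree is at least $4$ by the maximality of~$T$.
By Theorem~\ref{thm:selector} and Observation~\ref{obs:lift}, the graph $G'$ has a proper $q$-coloring in which every vertex of $Q$ has an odd color.
We view it as a partial coloring of $G$, and from now on take all neighborhoods in~$G$.

Color the vertices of $T$ one at a time.
Each neighbor $u$ of the current vertex $x$ forbids its own color for~$x$. If $u$ currently has exactly one odd color, then it forbids that color, too.
At most four colors are forbidden, so $x$ can be colored, and afterwards both its neighbors have an odd color.
Consequently, the final coloring is proper and every vertex of $N(T)$ has an odd color.
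Every vertex of $T$ sees two distinct colors, since its neighbors are adjacent in~$G'$.
The vertices of $Q$ are unaffected.
Every other non-isolated vertex has odd degree, and so has an odd color in any coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A minor-$k$-colorable graph has no $K_{k+1}$-minor.
By Theorem~\ref{thm:KT}, we can apply Theorem~\ref{thm:explicit} with $d=O(k\sqrt{\log k})$.
\end{proof}

For the second theorem, we combine Lemma~\ref{lem:light} with the distance-three construction of Abel et al.~\cite{Abel}, see also~\cite{JLS}.

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
We first recall the construction.
In a connected graph, start with a one-vertex set $D$, and keep adding a vertex at distance exactly $3$ from $D$ as long as there is one.
In the end, the vertices of $D$ are pairwise at distance at least $3$, the set $N[D]$ induces a connected subgraph, and every vertex outside of $N[D]$ has a neighbor in $N(D)$.

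We may assume that $G$ has no isolated vertices. Put $G_0=G$.
For $i=1,\dots,a$, apply the construction to every component of $G_{i-1}$, and let $D_i$ be the union of the obtained sets.
Let $B_i$ be the neighborhood of $D_i$ in $G_{i-1}$, and put $G_i=G_{i-1}-(D_i\cup B_i)$.
Give the vertices of $D_i$ the color $i$, and leave $B_i$ uncolored.
Then the color $i$ is unique for every vertex of~$B_i$.
Every vertex outside of $B_1$ has a neighbor in $B_1$, and so it is anchored whenever it is colored.

Consider a component $K$ of $G_a$.
For each $i\le a$, the vertices of $D_i\cup B_i$ in the component of $G_{i-1}$ containing $K$ induce a connected subgraph in which every vertex of $K$ has a neighbor.
These $a$ subgraphs are disjoint from each other and from $K$, so $G$ has a $K_{a,|V(K)|}$-minor.
Therefore $|V(K)|<b$.

Apply the last part of Lemma~\ref{lem:light} with $Y=V(G_a)$, $W=V(G)\setminus Y$, $J=Q=\varnothing$ and $\Delta=b$.
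It colors some vertices of $Y$ with $O(\log^2b)$ new colors so that all other vertices of $Y$ have a unique color.
We have obtained a conflict-free selector for $V(G)$ with $a+O(\log^2b)$ colors, and Observation~\ref{obs:lift} finishes the proof.
\end{proof}

\section{Odd coloring algorithmically}\label{sec:algo}

The proof of Theorem~\ref{thm:explicit} uses $k$-colorability only for the single minor $H$ from Observation~\ref{obs:lift}. All its other steps can be carried out efficiently.

\begin{theorem}[Algorithmic side of Theorem~\ref{thm:main}]
Given $d\ge2$ and a graph $G$ whose minors are all $d$-degenerate, one can compute in expected polynomial time a minor $H$ of $G$ with the following property.
Any proper $k$-coloring of $H$ can be turned in polynomial time into an odd coloring of $G$ with at most $k+44\log d+63$ colors.
\end{theorem}

\begin{proof}
The set $T$ and its final coloring, the $d$-ordering, the heavy vertices and the sets of Lemma~\ref{lem:peel} are all found greedily.
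The sets $P_w$ of Lemma~\ref{lem:J} are found by bipartite matching.
Both applications of the Local Lemma involve polynomially many events which are easy to test, so the algorithm of Moser and Tardos~\cite{MT} runs in expected polynomial time.

In Lemma~\ref{lem:algebra}, the function $g(X)=r\cdot\rk(X)-|X|$ is submodular.
By submodular minimization~\cite{GLS} over the subsets containing a prescribed element, we can test whether a given set has a nonempty subset $X$ with $g(X)\le0$.
Deleting elements from $J'$ as long as the answer remains positive yields a minimal such set.
The bases are then found by the algorithm of Edmonds~\cite{Edmonds}, and the sets $T_i$ by Gaussian elimination.
The induction has at most $|W|$ rounds.
\end{proof}

\section{Concluding remarks and questions}

We have determined the odd chromatic number of every proper minor-closed class in terms of its chromatic number, up to an additive logarithmic term.
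The first question is whether this term can be made constant; for planar graphs, it is conjectured to be~$1$~\cite{PS}.
A better selector will not achieve this, since Theorem~\ref{thm:selector} has the right order of magnitude.

\begin{proposition}
For all large $n$, there is an $n$-vertex graph of minimum degree at least $3$ in which every odd selector for the whole vertex set uses more than $\frac12\log n$ colors.
\end{proposition}

\begin{proof}
With probability tending to $1$, the random graph $G(n,1/2)$ has minimum degree at least $3$ and no independent set larger than $2\log n$, see~\cite{AS}.
Let $p=\lfloor\frac12\log n\rfloor$, and fix disjoint, possibly empty, sets $S_1,\dots,S_p$ of size at most $2\log n$.
A vertex outside of these sets has an even number of neighbors in each of them with probability at least $2^{-p}\ge n^{-1/2}$, independently of the other such vertices.
There are at least $n/2$ such vertices, so $S_1,\dots,S_p$ are the color classes of an odd selector with probability at most $\exp(-\sqrt n/2)$.
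There are only $\exp(O(\log^3n))$ choices of the sets, and the union bound finishes the proof.
\end{proof}

The second question, which we were not able to answer, is whether $\chip(G)\le(1+o(1))k$ holds for all minor-$k$-colorable graphs.
Lemma~\ref{lem:light} already gives unique colors to the light vertices, so what is missing is a conflict-free counterpart of Lemma~\ref{lem:algebra}.
By Theorem~\ref{thm:pcf}, for fixed $\varepsilon>0$ and large $k$, a minor-$k$-colorable graph with $\chip(G)>(1+\varepsilon)k$ must contain a $K_{a,b}$-minor with $a=\lfloor\varepsilon k/2\rfloor$ and $b=2^{\Omega(\sqrt{\varepsilon k})}$.

\begin{thebibliography}{99}

\bibitem{Abel}
Z.~Abel, V.~Alvarez, E.~D. Demaine, S.~P. Fekete, A.~Gour, A.~Hesterberg, P.~Keldenich, and C.~Scheffer.
Conflict-free coloring of graphs.
\emph{SIAM J. Discrete Math.} 32 (2018), 2675--2702.

\bibitem{Alon}
N.~Alon.
The linear arboricity of graphs.
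\emph{Israel J. Math.} 62 (1988), 311--325.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. 4th edition, Wiley, 2016.

\bibitem{BKM}
S.~Bhyravarapu, S.~Kalyanasundaram, and R.~Mathew.
A short note on conflict-free coloring on closed neighborhoods of bounded degree graphs.
\emph{J. Graph Theory} 97 (2021), 553--556.

\bibitem{CLS}
D.~W. Cranston, M.~Lafferty, and Z.-X. Song.
A note on odd colorings of 1-planar graphs.
\emph{Discrete Appl. Math.} 330 (2023), 112--117.

\bibitem{DOP}
T.~Dai, Q.~Ouyang, and F.~Pirot.
New bounds for odd colourings of graphs.
\emph{Electron. J. Combin.} 31(4) (2024), P4.57.

\bibitem{Edmonds}
J.~Edmonds.
Minimum partition of a matroid into independent subsets.
\emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.

\bibitem{Even}
G.~Even, Z.~Lotker, D.~Ron, and S.~Smorodinsky.
Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks.
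\emph{SIAM J. Comput.} 33 (2003), 94--136.

\bibitem{Fabrici}
I.~Fabrici, B.~Lu\v zar, S.~Rindo\v sov\'a, and R.~Sot\'ak.
Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods.
\emph{Discrete Appl. Math.} 324 (2023), 80--92.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
The ellipsoid method and its consequences in combinatorial optimization.
\emph{Combinatorica} 1 (1981), 169--197.

\bibitem{HM}
P.~Hlin\v en\'y and L.~M\'alik.
Conflict-free coloring planar graphs with 4 colors.
In \emph{ESA 2026}, LIPIcs 388, 2026.

\bibitem{Huang}
F.~Huang, S.~Guo, and J.~Yuan.
A short note on open-neighborhood conflict-free colorings of graphs.
\emph{SIAM J. Discrete Math.} 34 (2020), 2009--2015.

\bibitem{JLS}
A.~Jim\'enez, C.~N. Lintzmayer, and M.~Sambinelli.
Proper conflict-free 7-coloring of planar graphs.
arXiv:2608.00555, 2026.

\bibitem{KO}
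M.~Kashima and K.~Ozeki.
Odd coloring of $k$-trees.
arXiv:2504.20573, 2025.

\bibitem{Kostochka}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica} 4 (1984), 307--316.

\bibitem{Liu}
C.-H. Liu.
Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth.
\emph{Discrete Math.} 347 (2024). arXiv:2203.12248.

\bibitem{MT}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz Local Lemma.
\emph{J. ACM} 57(2) (2010), Article 11.

\bibitem{Oxley}
J.~G. Oxley.
Colouring, packing and the critical problem.
\emph{Quart. J. Math.} 29 (1978), 11--22.

\bibitem{PT}
J.~Pach and G.~Tardos.
Conflict-free colourings of graphs and hypergraphs.
\emph{Combin. Probab. Comput.} 18 (2009), 819--834.

\bibitem{PS}
M.~Petru\v sevski and R.~\v Skrekovski.
Colorings with neighborhood parity condition.
\emph{Discrete Appl. Math.} 321 (2022), 385--391.

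\bibitem{Thomason}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\end{thebibliography}

\end{document}
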